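# Linear-size triangulations of arithmetic hyperbolic orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpert and Belolipetsky proved that closed arithmetic hyperbolic 3-orbifolds have geodesic triangulations of bounded vertex degree with at most $\mathrm{Vol}^{1+\varepsilon}$ simplices. They suggested that the same holds in higher dimensions. We prove the optimal bound $O(\mathrm{Vol})$ in every dimension. The vertex degrees are uniformly bounded off the singular strata of codimension at least 4. On those strata they are bounded by a power of the order of the isotropy group. We show that such a power is necessary, so the suggested extension is false in every dimension $n\ge4$. As applications, we find the exact order of the thick embedding volume of the 1-skeleta in expanding families, and we bound the torsion homology of lattices that contain torsion.

## 1. Introduction

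Let $\mathcal O=\Gamma\backslash\mathbb H^n$, $n\ge2$, be a closed hyperbolic orbifold, not necessarily orientable, and let $\pi:\mathbb H^n\to\mathcal O$ be the projection. Write $\Gamma_x$ for the stabilizer of $x$, and $\Gamma_v$ for the stabilizer of a lift of $v\in\mathcal O$. The *$j$-stratum* consists of the points $\pi(x)$ with $\dim\operatorname{Fix}(\Gamma_x)=j$. Let $\Sigma_4$ be the union of the strata of codimension at least 4. It is empty if $n\le3$.

Following [AB], a *good triangulation* of $\mathcal O$ is a simplicial triangulation of its underlying space with two properties:

- each simplex is the homeomorphic image under $\pi$ of a geodesic simplex;
- for each $j$, the $j$-stratum lies in the $j$-skeleton.

The *degree* of a vertex is the number of edges at it. The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $n$.

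### Previous results

Alpert and Belolipetsky [AB, Theorem 2] proved that, for each $\varepsilon>0$, every closed arithmetic hyperbolic 3-orbifold of sufficiently large volume has a good triangulation of uniformly bounded degree with at most $\operatorname{Vol}(\mathcal O)^{1+\varepsilon}$ simplices. They considered the same statement plausible for all $n\ge3$. They also remarked that a linear bound might be attainable assuming Lehmer's conjecture [AB, Remark 1].

For *manifolds*, and *up to homotopy*, linear bounds are known. Frączyk [F] showed that arithmetic hyperbolic 3-manifolds are homotopy equivalent to bounded degree complexes with $O(\mathrm{Vol})$ simplices. Gelander and Vollrath [GV] obtained an almost linear bound for compact arithmetic locally symmetric manifolds. Frączyk, Hurtado and Raimbault [FHR] obtained the linear bound, settling a conjecture of Gelander in the arithmetic case. As they point out, their estimates for the thin part allow torsion, but their complex is constructed only for manifolds. For hyperbolic orbifolds, Senska [Se] constructed homotopy models of the thick part and deduced homology bounds.

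### New results

**Theorem A.** *For every $n\ge2$ there are constants $C$ and $a$ with the following property. Every closed arithmetic hyperbolic $n$-orbifold $\mathcal O$ has a good triangulation $T$, with simplices of diameter at most 1, such that:*

1. *$T$ has at most $C\operatorname{Vol}(\mathcal O)$ simplices;*
2. *every vertex outside $\Sigma_4$ has degree at most $C$;*
3. *every vertex $v\in\Sigma_4$ has degree at most $C|\Gamma_v|^a$.*

For $n=3$ this removes the $\varepsilon$ from the theorem of Alpert and Belolipetsky, unconditionally, and keeps the degree bounded. The bound (1) is optimal up to the constant, because geodesic simplices have bounded volume. The bound (3) is optimal up to the value of $a$, by the next result.

**Theorem B.** *Let $n\ge4$ and let $m\ge8$ be even. There are closed arithmetic hyperbolic $n$-orbifolds of arbitrarily large volume, with all isotropy groups of order at most $m$, in which every good triangulation has a vertex of degree at least $\sqrt m$. Moreover, given $D$, if $m$ is large enough then their underlying spaces have no triangulation at all with degrees at most $D$.*

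Thus [AB, Theorem 2] does not extend verbatim to any $n\ge4$, however many simplices are allowed.

An embedding of a graph $G$ in $\mathbb R^N$ has *combinatorial thickness at least 1* if any two disjoint closed cells (vertices or edges) have images at distance at least 2. Let $V_{1,N}(G)$ be the infimum, over such embeddings, of the volume of the 1-neighborhood of the image. Let $h(\mathcal O)$ be the Cheeger constant, that is, the infimum of $\operatorname{Area}(\partial\Omega)/\operatorname{Vol}(\Omega)$ over nonempty open sets $\Omega$ of at most half the total volume.

**Theorem C.** *Let $n\ge2$ and $N\ge3$. The triangulation in Theorem A has between $c\operatorname{Vol}(\mathcal O)$ and $C\operatorname{Vol}(\mathcal O)$ vertices, and its 1-skeleton satisfies*
$$c\left(\frac{h(\mathcal O)}{1+h(\mathcal O)}\operatorname{Vol}(\mathcal O)\right)^{\frac N{N-1}}\le V_{1,N}(T^1)\le C\operatorname{Vol}(\mathcal O)^{\frac N{N-1}},$$
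*with constants depending only on $n$ and $N$.*

For $n=3$ and Cheeger constants bounded below, [AB, Corollary 1] gives triangulations for which $V_{1,N}(T^1)/\#\text{vertices}$ tends to infinity. Under the same assumption on Cheeger constants, Theorem C shows in every dimension that for our triangulations this ratio has exact order $\operatorname{Vol}(\mathcal O)^{1/(N-1)}$.

**Corollary D.** *For every cocompact arithmetic lattice $\Gamma<\operatorname{Isom}(\mathbb H^n)$ and every $j\ge0$,*
$$\log|H_j(\Gamma;\mathbb Z)_{\rm tors}|\le C(n,j)\operatorname{Vol}(\Gamma\backslash\mathbb H^n).$$

For torsion-free $\Gamma$ this is contained in [FHR, Theorem B].

### Method

The main step does not use arithmeticity. Define:

- $q$, the largest order of a finite subgroup of $\Gamma$;
- $\ell$, the minimum of 1 and the translation lengths of the elements of infinite order;
- $\delta(x)=\min_{\gamma\ne1}d(x,\gamma x)$, a $\Gamma$-invariant 2-Lipschitz function;
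- $\mathcal O_{\rm thin}=\pi(\{\delta<3\})$.

**Theorem E.** *Put $b=n^2+n+1$ and $a=(n+2)b$. Let $\mathcal O$ be any closed hyperbolic $n$-orbifold, and put*
$$\Theta=q^a\ell^{-n}\operatorname{Vol}(\mathcal O_{\rm thin}).$$
*Then $\mathcal O$ has a good triangulation, with simplices of diameter at most 1, that satisfies (2) and (3) of Theorem A. It has at most $C(\operatorname{Vol}(\mathcal O)+\Theta)$ simplices, and at most $C\Theta$ of them meet the singular set.*

We subdivide a weighted Voronoi tiling. The fixed subspaces of codimension at least 4 carry sites whose weights grow with the codimension and with the order of the stabilizer. Their tiles keep the remaining tiles far enough away that these see only finite subgroups of $O(3)$. For such groups we adapt the wedge argument of [AB, Lemma 4].

The idea of protecting strata by weighted points comes from mesh generation [CDR]. Nets of varying scale are used in [F, FHR]. To show that $\Theta\le C\operatorname{Vol}(\mathcal O)$ in the arithmetic case, we use the arithmetic Margulis lemma of [FHR].

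## 2. Flats

A *flat* is the fixed set of a finite subgroup of $\Gamma$. It is a nonempty totally geodesic subspace, and $\mathbb H^n$ itself is a flat. For a flat $F$, let $\Gamma_F$ be its pointwise stabilizer and put $q_F=|\Gamma_F|\le q$. Then $F=\operatorname{Fix}(\Gamma_F)$. The family of flats is locally finite, since only finitely many elements of $\Gamma$ have a fixed point in a given compact set.

Each flat $F$ is the common fixed set of $n$ elements of $\Gamma_F$: choose elements that successively lower the dimension, and pad the list with the identity. Hence, for a finite subgroup $G<\Gamma$,
$$\#\{F:\Gamma_F\subset G\}\le|G|^n.\tag{2.1}$$

The nearest point projection $p_F$ onto $F$ is 1-Lipschitz, and
$$\cosh d(x,y)=\cosh d(x,F)\,\cosh d(p_Fx,y)\qquad(y\in F).\tag{2.2}$$

We use the hyperboloid model, in which $\cosh d(x,y)=-\langle x,y\rangle$. The *center* of a finite subset of $\mathbb H^n$ is the point of $\mathbb H^n$ on the ray through the sum of its elements. It is equivariant under isometries and lies in the relative interior of the convex hull.

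Let $\Gamma(x,t)$ be the group generated by $\{\gamma\in\Gamma:d(x,\gamma x)\le t\}$. The first assertion of the next lemma is standard; compare [Sa, Lemma 2.3].

**Lemma 1.** *There is $\mu=\mu(n)\in(0,1)$ such that $G=\Gamma(x,t)$ is finite whenever $t\le\mu\ell$. In that case the flat $E=\operatorname{Fix}(G)$ satisfies $d(x,E)\le q_Et$.*

*Proof.* By the Margulis lemma [BGS, Theorem 8.3], there are $\mu_0$ and $m_0$, depending only on $n$, such that $\Gamma(x,\mu_0)$ has a nilpotent subgroup of index at most $m_0$. Put $\mu=\min(\mu_0,1/(2m_0))$.

Then $G$ has a nilpotent subgroup of index at most $m_0$. By Schreier's lemma, this subgroup is generated by words of length at most $2m_0-1$ in the defining generators of $G$. These words move $x$ by less than $\ell$, so they have finite order. A nilpotent group generated by finitely many elements of finite order is finite. Thus $G$ is finite.

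Every element of $G$ is a word of length at most $|G|\le q_E$ in the defining generators. So $Gx$ lies in the closed ball of radius $q_Et$ about $x$. The center of $Gx$ lies both in this ball and in $E$. ∎

## 3. A weighted Voronoi tiling

### 3.1. Scales and sites

Call a flat *deep* if its codimension is at least 4. Let $\mathcal F$ consist of $\mathbb H^n$ and all deep flats. Put
$$\eta=\frac{\mu\ell}{100\,(100q)^n},\qquad r_F=\eta\,(100q_F)^{\operatorname{codim}F}\quad(F\in\mathcal F).$$
Then $r_{\mathbb H^n}=\eta$ and $\eta\le r_F\le\mu\ell/100\le1/100$. Moreover,
$$r_E\ge100\,q_E\,r_F\qquad\text{if }E\subsetneq F\text{ are in }\mathcal F.\tag{3.1}$$

Define
$$\rho(x)=\max\left\{\eta,\ \tfrac1{100}\min(1,\delta(x)-1)\right\}.$$
This function is $\Gamma$-invariant and $\frac1{50}$-Lipschitz, with values in $[\eta,\frac1{100}]$. It equals $\eta$ where $\delta\le1$, and in particular on every deep flat. It equals $\frac1{100}$ where $\delta\ge2$.

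For $F\in\mathcal F$, the set $F^\circ=\{x\in F:\Gamma_x=\Gamma_F\}$ is dense in $F$. These sets are pairwise disjoint. Choose a $\Gamma$-invariant set $S\subset\bigcup_{F\in\mathcal F}F^\circ$ that is maximal subject to the following condition, where $S_F=S\cap F^\circ$.

**(N1)** If $s,t\in S_F$ lie in different $\Gamma$-orbits, then $d(s,t)\ge\min(\rho(s),\rho(t))$.

Since $\rho\ge\eta$, a bounded set meets $S_F$ in only finitely many orbits. Hence $S$ is locally finite. We also have:

**(N2)** Every $x\in F$ is within distance $\rho(x)$ of a point of $S_F$.

For $x\in F^\circ$ this follows from maximality, since otherwise we could add $\Gamma x$ to $S$. It extends to all of $F$ by continuity.

We call the points of $S$ *sites*. For $s\in S_F$ write $F_s=F$, $r_s=r_F$ and $q_s=q_F=|\Gamma_s|$. The site $s$ is *ordinary* if $F_s=\mathbb H^n$, and *deep* otherwise. It is *thin* if $\delta(s)\le1/2$. Every deep site is thin. Every ordinary site has trivial stabilizer.

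### 3.2. Tiles

For $s\in S$ put
$$f_s(x)=\frac{\cosh d(x,s)}{\cosh r_s},\qquad V_s=\{x\in\mathbb H^n:f_s(x)\le f_t(x)\text{ for all }t\in S\}.$$
The sets $V_s$ cover $\mathbb H^n$, although some may be empty. We will use the inequality $\cosh u\cosh v\le\cosh(u+v)$ for $u,v\ge0$.

**Lemma 2.** *Let $s\in S_F$ and $x\in V_s$.*

*(a) $d(s,p_Fx)\le\rho(p_Fx)$.*

*(b) $d(x,s)\le1/100$. If $\delta(x)\le1$, then $d(x,s)\le r_s$. If $s$ is deep, then $\delta(x)\le1/25$.*

*(c) If $s$ is thin, then $d(s,E)\ge r_E-3r_s$ for every deep flat $E$.*

*Proof.* (a) All sites in $S_F$ have the same weight. By (2.2), $s$ is therefore a point of $S_F$ nearest to $p_Fx$. Apply (N2).

(b) Compare $s$ with an ordinary site within $\rho(x)$ of $x$. This gives
$$\cosh d(x,s)\le\cosh r_s\,\frac{\cosh\rho(x)}{\cosh\eta}.$$
If $\delta(x)\le1$, then $\rho(x)=\eta$, so $d(x,s)\le r_s$. In every case $d(x,s)\le r_s+\rho(x)\le1/50$.

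If $s$ is deep, then $\delta(s)=0$. Hence $\delta(x)\le1/25$, and so $d(x,s)\le r_s\le1/100$. If $s$ is ordinary, then $d(x,s)\le1/100$ by (a).

(c) By (b), $\delta(x)\le\frac12+\frac1{50}<1$, so $d(x,s)\le r_s$. Choose $t\in S_E$ within $\eta$ of $p_Ex$. By (2.2),
$$\frac1{\cosh r_s}\le f_s(x)\le f_t(x)\le\frac{\cosh d(x,E)\cosh\eta}{\cosh r_E}.$$
Thus $r_E\le d(x,E)+\eta+r_s\le d(s,E)+3r_s$. ∎

The functions $f_s$ are restrictions of pairwise distinct linear functions on $\mathbb R^{n,1}$. By Lemma 2(b) and local finiteness of $S$, the nonempty $V_s$ form a locally finite family of compact convex polytopes. If $V_s$ has nonempty interior, call $s$ *active* and $V_s$ a *tile*. The union of the tiles is closed and dense, so it is all of $\mathbb H^n$.

The intersection $V_s\cap V_t$ is cut out of either polytope by the equation $f_s=f_t$, so it is a common face. Thus the tiles form a $\Gamma$-invariant face-to-face tiling. Each facet of a tile is its intersection with another tile. Consequently *every face is the intersection of the tiles that contain it*.

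The next lemma explains the choice of weights.

**Lemma 3.** *Let $s$ be an active thin site and let $G=\Gamma(s,20r_s)$.*

*(a) If $s$ is ordinary, then $G$ is finite and $\operatorname{Fix}(G)$ has codimension at most 3.*

*(b) If $s$ is deep, then $G=\Gamma_s$. In particular, $\Gamma_t\subset\Gamma_s$ for every site $t$ with $d(s,t)\le10r_s$.*

*(c) If $s$ is deep, then every other site of $S_{F_s}$ is at distance at least $\eta$ from $s$.*

*Proof.* Since $20r_s\le\mu\ell$, Lemma 1 shows that $G$ is finite and that $E=\operatorname{Fix}(G)$ satisfies $d(s,E)\le20q_Er_s$. Since $G\supset\Gamma_s$, we have $E\subset F_s$.

If $E$ were deep and different from $F_s$, then (3.1) and Lemma 2(c) would give $d(s,E)\ge97q_Er_s$, a contradiction. So either $E=F_s$ or $E$ is not deep. This proves (a).

If $s$ is deep, then so is $E$. Hence $E=F_s$ and $G=\Gamma_s$. An element of $\Gamma_t$ moves $s$ by at most $2d(s,t)$, which gives the rest of (b).

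In (c), sites outside $\Gamma s$ are covered by (N1), and sites in $\Gamma s$ are covered by (b). ∎

### 3.3. Neighbors

Two active sites are *neighbors* if their tiles meet. An active site counts as its own neighbor. We use the standard packing bound: for $0<u\le r\le1$, a ball of radius $r$ in $\mathbb H^n$ contains at most $C(r/u)^n$ points at mutual distances at least $u$.

**Lemma 4.** *Let $s$ be active.*

*(a) If $s$ is deep, then it has at most $Cq_s^{\,b}$ neighbors.*

*(b) If $s$ is ordinary, then it has at most $C$ deep neighbors, its ordinary neighbors lie in at most $C$ orbits of $\Gamma$, and $V_s$ has at most $C$ faces.*

*Proof.* **Step 1: neighbors of larger weight.** Suppose that $s$ is thin, and put $r=r_s$. If $x\in V_s\cap V_t$, then $\delta(x)\le1$. By Lemma 2(b),
$$d(x,s)\le r,\qquad d(s,t)\le r+r_t.\tag{3.2}$$

Consider the neighbors $t$ with $r_t>r$. They are all deep. If $t,t'$ are two of them and $r_{t'}\le r_t$, then $d(t,t')\le4r_t$ by (3.2). Lemma 3(b) gives $F_t\subset F_{t'}$. So their flats form a chain, and at most $n$ flats occur.

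Fix one such flat $E$. If $t\in S_E$ and $x\in V_s\cap V_t$, then Lemma 2(a) gives
$$d(t,p_Es)\le d(t,p_Ex)+d(x,s)\le\eta+r\le2r.$$
The active sites in $S_E$ are $\eta$-separated by Lemma 3(c). Hence $s$ has at most $C(r/\eta)^n$ neighbors of larger weight.

**Step 2: proof of (a).** Let $s$ be deep and let $t$ be a neighbor with $r_t\le r$. Then $d(s,t)\le2r$, so $\Gamma_t\subset\Gamma_s$. By (2.1), there are at most $q_s^n$ possibilities for $F_t$. For each possibility, (N1) shows that these neighbors lie in at most $C(r/\eta)^n$ orbits.

If $t$ and $\gamma t$ are both within $2r$ of $s$, then $d(s,\gamma s)\le4r$, so $\gamma\in\Gamma_s$ by Lemma 3(b). Each orbit therefore contributes at most $q_s$ neighbors. Together with Step 1, the total is at most
$$Cq_s^{n+1}(r/\eta)^n\le Cq_s^{n^2+n+1}.$$

**Step 3: neighbors of an ordinary site.** Let $s$ be ordinary. If it has a deep neighbor, then $\delta(s)\le\frac1{25}+\frac1{50}$ by Lemma 2(b), so $s$ is thin. Step 1 with $r=\eta$ then bounds the number of deep neighbors by $C$.

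Let $t$ be an ordinary neighbor and let $x\in V_s\cap V_t$. Both sites are within $\rho(x)$ of $x$. So $\rho(s)$ and $\rho(t)$ lie between $0.98\rho(x)$ and $1.02\rho(x)$. It follows that
$$d(s,t)\le3\rho(s),\qquad\rho(t)\ge\rho(s)/2.$$
By (N1), the ordinary neighbors lie in at most $C$ orbits. Furthermore,
$$d(s,\gamma s)\le6\rho(s)\quad\text{if }t\text{ and }\gamma t\text{ are both ordinary neighbors of }s.\tag{3.3}$$

**Step 4: faces of an ordinary tile.** Every proper face is an intersection of facets. By Step 3, it suffices to bound the number of ordinary neighbors $t$ for which $V_s\cap V_t$ is a facet. If $s$ is not thin, then (3.3) forces $\gamma=1$, and we are done.

Suppose that $s$ is thin, so that $\rho(s)=\eta$. By (3.3), the ordinary neighbors lie in at most $C$ orbits of $G=\Gamma(s,20\eta)$. By Lemma 3(a), the action on a normal space to $\operatorname{Fix}(G)$ identifies $G$ with a finite subgroup of $O(3)$.

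A finite subgroup of $SO(3)$ is cyclic, dihedral, or of order at most 60. So $G$ has a cyclic subgroup $Z$ of index at most 120 that is either trivial or a group of rotations about a subspace $A\subset\mathbb H^n$ of codimension 2. The ordinary neighbors lie in at most $C$ orbits of $Z$. If $Z$ is trivial, we are done.

Otherwise write $\mathbb R^{n,1}=\operatorname{span}(A)\oplus\mathbb C$ and $x=(x_A,z(x))$. The group $Z$ multiplies $z$ by the $|Z|$-th roots of unity, and
$$\cosh d(x,t)=-\langle x_A,t_A\rangle-\operatorname{Re}\big(z(x)\overline{z(t)}\big).$$
Ordinary sites have $z\neq0$. A facet $V_s\cap V_t$ has dimension $n-1$, so it contains a point $x$ with $z(x)\ne0$.

The site $s$ is nearest to $x$ among the points of $Zs$, and $t$ is nearest to $x$ among the points of $Zt$. So the arguments of $z(s)$ and $z(t)$ are each within $\pi/|Z|$ of the argument of $z(x)$. They are therefore within $2\pi/|Z|$ of each other. For fixed $s$, at most three points $t$ in any $Z$-orbit satisfy this condition. Hence $V_s$ has at most $C$ facets. ∎

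## 4. Proof of Theorem E

### 4.1. The triangulation

For a compact convex polytope $P$, let $\widehat P$ be the center of its vertex set. Let $K$ be the barycentric subdivision of the tiling with respect to these centers. Its simplices are the geodesic simplices $[\widehat\phi_0,\dots,\widehat\phi_j]$, where $\phi_0\subsetneq\dots\subsetneq\phi_j$ are faces of the tiling. Let $K'$ be the barycentric subdivision of $K$, formed in the same way. Both complexes are $\Gamma$-invariant, and their simplices have diameter at most $1/50$.

Label each vertex $\widehat\phi$ of $K$ by $\dim\phi$, and each vertex $\widehat\sigma$ of $K'$ by $\dim\sigma$. In either complex, $\Gamma$ preserves the labels, and the vertices of a simplex have distinct labels. This gives the following property.

$(*)$ If $y$ and $\gamma y$ lie in a common simplex, then $\gamma$ fixes pointwise the smallest simplex containing $y$.

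In particular, $\pi$ is injective on each simplex of $K$ and of $K'$.

Suppose that two simplices of $K'$, given by chains $\sigma_0\subset\dots\subset\sigma_j$ and $\sigma_0'\subset\dots\subset\sigma_j'$ in $K$, have the same vertex images in $\mathcal O$. After translating one of them, we may assume $\sigma_j=\sigma_j'$. Then $\sigma_i$ and $\sigma_i'$ are $\Gamma$-equivalent faces of $\sigma_j$, so they are equal. Thus a simplex of $T=\Gamma\backslash K'$ is determined by its vertices, and $T$ is a simplicial complex triangulating $\mathcal O$.

By $(*)$, the smallest simplex of $K'$ containing $y$ lies in $\operatorname{Fix}(\Gamma_y)$. So $T$ is good.

### 4.2. Degrees

A *flag* is a chain $\psi_0\subset\dots\subset\psi_n$ of faces of the tiling with $\dim\psi_i=i$. Flags correspond to the $n$-simplices of $K$.

In a flag, $\psi_{i-1}$ is the intersection of $\psi_i$ with any tile that contains $\psi_{i-1}$ but not $\psi_i$, and such a tile exists. So a flag is determined by a list of $n+1$ tiles containing $\psi_0$. By Lemma 4(a),
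$$\#\{\text{flags with }\psi_0\subset V_s\}\le Cq_s^{(n+1)b}\qquad(s\text{ active and deep}).\tag{4.1}$$

Let $v=\pi(\widehat\sigma)$ be a vertex of $T$, where $\sigma=[\widehat\phi_0,\dots,\widehat\phi_j]$ and $\phi_0\subsetneq\dots\subsetneq\phi_j$. Let $J$ be the number of $\Gamma$-equivalence classes of flags having $\phi_0$ as a member. At most $(n+1)!\,J$ top-dimensional simplices of $T$ contain $v$. Hence $\deg v\le CJ$.

**Case 1: $\phi_0$ lies in the tile of an ordinary site $s$.** Consider a flag through $\phi_0$. Let $\psi_i$ be its largest member that lies in the tile of some ordinary site $t$. Then $\psi_i\supset\phi_0$, so $t$ is a neighbor of $s$. By Lemma 4(b), after translating the flag we may assume that $t$ is one of at most $C$ fixed sites.

The members $\psi_0,\dots,\psi_i$ are faces of $V_t$, and there are at most $C$ such faces. Each later member is contained only in tiles of deep sites, and all those sites are neighbors of $t$. Such a member is therefore determined by a subset of the at most $C$ deep neighbors of $t$. Thus $J\le C$.

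**Case 2: every tile containing $\phi_0$ belongs to a deep site.** Among these sites choose $s$ with $r_s$ least. Any other such site $t$ satisfies $d(s,t)\le2r_t$ by (3.2). So $\Gamma_s\subset\Gamma_t$ by Lemma 3(b), applied to $t$. Hence $\Gamma_s$ preserves every tile containing $\phi_0$.

Each $\phi_i$ is an intersection of such tiles. So $\Gamma_s$ fixes every $\widehat\phi_i$, and therefore fixes $\widehat\sigma$. It follows that $v\in\Sigma_4$ and $|\Gamma_v|\ge q_s$. By (4.1), $J\le C|\Gamma_v|^{(n+1)b}$.

The two cases prove (2) and (3).

### 4.3. The number of simplices

We first count orbits of sites.

*Sites with $\delta\ge2$.* These are ordinary. By (N1), the open balls of radius $1/200$ about their distinct images are disjoint, and these balls are embedded. So there are at most $C\operatorname{Vol}(\mathcal O)$ such orbits. By Lemma 4(b), each corresponding tile contains at most $C$ flags. These tiles contain no singular point, by Lemma 2(b).

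*Ordinary sites $u$ with $\delta(u)<2$.* The open balls of radius $\eta/2$ about their distinct images are disjoint and lie in $\mathcal O_{\rm thin}$. On $B(u,\eta/2)$ the map $\pi$ has multiplicity at most $|\Gamma(u,\eta)|\le q$. So each of these balls in $\mathcal O$ has volume at least $c\eta^n/q$. There are therefore at most $Cq\eta^{-n}\operatorname{Vol}(\mathcal O_{\rm thin})$ such orbits.

*Active deep sites.* By (N2), each is within $\eta$ of an ordinary site $u$, and then $\delta(u)\le2\eta<2$. Fix such a $u$. Every deep site within $\eta$ of $u$ has its stabilizer in the finite group $\Gamma(u,2\eta)$. By (2.1), at most $q^n$ flats occur. By Lemma 3(c), each contributes at most $C$ active sites within $\eta$ of $u$.

In total, the number of orbits of active sites with $\delta<2$ is at most
$$Cq^{n+1}\eta^{-n}\operatorname{Vol}(\mathcal O_{\rm thin})\le Cq^{b}\ell^{-n}\operatorname{Vol}(\mathcal O_{\rm thin}).$$
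By Lemma 4(b) and (4.1), each of their tiles contains at most $Cq^{(n+1)b}$ flags. Each flag accounts for at most $C$ simplices of $T$.

These tiles therefore contribute at most $C\Theta$ simplices, including all simplices that meet the singular set. The other tiles contribute at most $C\operatorname{Vol}(\mathcal O)$. This proves Theorem E. ∎

## 5. Arithmetic orbifolds

Let $\Gamma$ be arithmetic, with orientation-preserving subgroup $\Gamma^+$. We use the standard description of such groups; see [FHR, §2.1].

Let $k$ be the adjoint trace field of $\Gamma^+$ (the invariant trace field if $n=3$), and put $\nu=[k:\mathbb Q]$. There is an adjoint $k$-group $\mathbf G$, of dimension $m\le n(n+1)/2$, such that $\Gamma^+$ is an arithmetic subgroup of $\mathbf G(k)$. The group $\mathbf G$ is compact at every archimedean place but one. At that place its identity component is $\operatorname{Isom}^+(\mathbb H^n)$. The adjoint representation embeds $\Gamma^+$ in $GL_m(k)$, and the eigenvalues of its elements are algebraic integers of degree at most $m\nu$.

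We use two known theorems.

**Arithmetic Margulis lemma** [FHR, Theorem 3.1]. *There is $\varepsilon_n>0$ such that $\Gamma^+(x,\varepsilon_n\nu)$ is virtually nilpotent for every $x\in\mathbb H^n$.* Torsion is allowed in this statement.

**Dobrowolski's theorem** [D], in a weak form. *A nonzero algebraic integer of degree at most $D$ that is not a root of unity has logarithmic Mahler measure at least $c(\log3D)^{-3}$, where $c>0$ is absolute.*

The next two lemmas are versions of estimates in [AB, §3] and [FHR, Theorem D]. We include short proofs that also cover orientation-reversing elements.

**Lemma 5.** *We have $q\le C\nu^{C}$ and $\ell\ge c(\log3\nu)^{-3}$.*

*Proof.* By Jordan's theorem, a finite subgroup of $\Gamma$ has an abelian subgroup of index at most $C$ that lies in $\Gamma^+$. Diagonalize this subgroup in $GL_m(\mathbb C)$. Each diagonal entry ranges over a cyclic group generated by a root of unity of degree at most $m\nu$. Euler's function satisfies $\varphi(j)\ge\sqrt{j/2}$, so this cyclic group has order at most $2(m\nu)^2$. Hence $q\le C\nu^{2m}$.

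Let $\gamma\in\Gamma$ have translation length $t>0$. At the noncompact place, $\operatorname{Ad}(\gamma^2)$ has spectral radius $e^{2t}$. At the other archimedean places its eigenvalues have modulus 1. So an eigenvalue of modulus $e^{2t}$ has at most $2m$ conjugates outside the unit circle, each of modulus at most $e^{2t}$. Its logarithmic Mahler measure is at most $4mt$. Apply Dobrowolski's theorem. ∎

**Lemma 6.** *We have $\operatorname{Vol}(\mathcal O_{\rm thin})\le Ce^{-c\nu}\operatorname{Vol}(\mathcal O)$.*

*Proof.* As in [FHR], we compare orbital integrals at two radii. Put $R=\varepsilon_n\nu/3$. We may assume $R\ge3$, since otherwise $\nu$ is bounded. Let
$$N_r(x)=\#\{\gamma\ne1:d(x,\gamma x)\le r\}.$$

Put $G=\Gamma(x,R)$. By Schreier's lemma, $G\cap\Gamma^+\subset\Gamma^+(x,3R)$, so $G$ is virtually nilpotent. Since $\Gamma$ is word hyperbolic, $G$ is finite or virtually infinite cyclic.

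In the second case $G$ preserves a geodesic $L$. The kernel of its action on $L$ has order at most $q$. Its image has a subgroup of index at most 2 generated by a translation of length at least $\ell$. An element of $G$ that moves $x$ by at most $R$ also moves the projection of $x$ to $L$ by at most $R$. In both cases, therefore,
$$N_R(x)\le2q(2R/\ell+1).\tag{5.1}$$

Let $D_\gamma(r)=\{x:d(x,\gamma x)\le r\}$, and let $Z(\gamma)$ be the centralizer of $\gamma$ in $\Gamma$. Unfolding over conjugacy classes gives
$$\int_{\mathcal O}N_r=\sum_{[\gamma]\ne1}\operatorname{Vol}\big(Z(\gamma)\backslash D_\gamma(r)\big).\tag{5.2}$$

For $\gamma\ne1$, let $A_\gamma$ be its fixed set if it has finite order, and its axis otherwise. This is a totally geodesic subspace of some dimension $j\le n-1$. Put $t=(R-3)/2$. Let $\Phi$ move each point of $\mathbb H^n\setminus A_\gamma$ a distance $t$ farther from $A_\gamma$ along the perpendicular.

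The map $\Phi$ is injective, commutes with $Z(\gamma)$, and sends $D_\gamma(3)\setminus A_\gamma$ into $D_\gamma(R)$. At distance $u$ from $A_\gamma$ its Jacobian is
$$\left(\frac{\cosh(u+t)}{\cosh u}\right)^{j}\left(\frac{\sinh(u+t)}{\sinh u}\right)^{n-1-j}\ge\cosh t.$$
So each term of (5.2) for $r=R$ is at least $\cosh t$ times the corresponding term for $r=3$. Since $N_3\ge1$ on the thin part, (5.1) gives
$$\operatorname{Vol}(\mathcal O_{\rm thin})\le\int_{\mathcal O}N_3\le\frac{2q(2R/\ell+1)}{\cosh((R-3)/2)}\operatorname{Vol}(\mathcal O).$$
By Lemma 5, the numerator is bounded by a polynomial in $\nu$. The denominator grows exponentially in $\nu$. ∎

**Proof of Theorem A.** Lemmas 5 and 6 give, for each $i\ge0$,
$$q^i\,\Theta\le C(n,i)\operatorname{Vol}(\mathcal O).\tag{5.3}$$
Take $i=0$ and apply Theorem E. ∎

**Proof of Corollary D.** The group $\Gamma$ acts on the contractible complex $K'$, and the stabilizer $\Gamma_\sigma$ of a simplex fixes it pointwise. So there is a spectral sequence [B, Chapter VII]
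$$E^1_{p,i}=\bigoplus_{\sigma\in T,\ \dim\sigma=p}H_i(\Gamma_\sigma;\mathbb Z)\ \Longrightarrow\ H_{p+i}(\Gamma;\mathbb Z),$$
whose bottom row is the chain complex of $T$.

For a finite group $G$ and $i>0$, the group $H_i(G;\mathbb Z)$ is killed by $|G|$. By the bar resolution it is generated by at most $|G|^i$ elements. Only simplices in the singular set contribute to the rows $i>0$, and there are at most $C\Theta$ of them. Hence the kernel of the edge map $H_j(\Gamma;\mathbb Z)\to H_j(T;\mathbb Z)$ is finite, and the logarithm of its order is at most $Cq^{j+1}\Theta$. By (5.3), this is at most $C(n,j)\operatorname{Vol}(\mathcal O)$.

The torsion of $H_j(T;\mathbb Z)$ equals the torsion of the cokernel of $\partial_{j+1}$. Its order divides every minor of $\partial_{j+1}$ of size equal to the rank. This matrix has at most $C\operatorname{Vol}(\mathcal O)$ columns, each of norm at most $\sqrt{n+1}$. Hadamard's inequality gives $\log|H_j(T;\mathbb Z)_{\rm tors}|\le C\operatorname{Vol}(\mathcal O)$. Adding the two bounds proves the corollary. ∎

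## 6. Proof of Theorem B

**The examples.** Let $\zeta=e^{2\pi i/m}$, $\theta=\zeta+\zeta^{-1}$ and $k=\mathbb Q(\theta)$. The field $k$ is totally real, and $k\ne\mathbb Q$ because $m\ge8$. The form
$$\beta(x,y)=x^2+\theta xy+y^2=|x+\zeta y|^2$$
is positive definite at every real place. Choose an algebraic integer $\alpha\in k$ that is positive at the given embedding and negative at all the others. Put
$$Q=\beta(x_1,x_2)+\beta(x_3,x_4)+x_5^2+\dots+x_n^2-\alpha x_0^2.$$
This form has signature $(n,1)$ at the given embedding and is definite at the others. Its automorphisms over the integers of $k$ that preserve the upper sheet of the hyperboloid form a cocompact arithmetic lattice $\Lambda$.

Let $g\in\Lambda$ act by $(x,y)\mapsto(-y,x+\theta y)$ on each of the first two planes, and trivially on the other coordinates. In the coordinate $x+\zeta y$, this map is multiplication by $\zeta$. So $g$ has order $m$, its fixed set $F$ has codimension 4, and it acts on the normal space $\mathbb C^2$ as the scalar $\zeta$.

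By Selberg's lemma and residual finiteness, $\Lambda$ has torsion-free normal subgroups $\Lambda_0$ of arbitrarily large finite index. Put $\Gamma=\Lambda_0\langle g\rangle$ and $\mathcal O=\Gamma\backslash\mathbb H^n$. These orbifolds have arbitrarily large volume.

Every finite subgroup of $\Gamma$ injects into $\Gamma/\Lambda_0\cong\mathbb Z/m$. In particular, every point of $F$ has stabilizer exactly $\langle g\rangle$. Near a point of $\pi(F)$, the space $\mathcal O$ is therefore the product of $\mathbb R^{n-4}$ with the open cone on the lens space $S^3/\langle\zeta\rangle=L(m,1)$.

**Arbitrary triangulations.** At $x\in\pi(F)$, the local homology is
$$H_{n-2}(\mathcal O,\mathcal O\setminus\{x\};\mathbb Z)\cong H_1(L(m,1);\mathbb Z)\cong\mathbb Z/m.$$
In a simplicial complex with degrees at most $D$, the local homology at any point can be computed in the closed star of a vertex. That star has at most $D+1$ vertices, so only finitely many local homology groups can occur. For large $m$, the group $\mathbb Z/m$ is not among them. This proves the last assertion of the theorem.

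**Good triangulations.** In a good triangulation, the $(n-4)$-dimensional set $\pi(F)$ lies in the $(n-4)$-skeleton. So some point $x\in\pi(F)$ is in the relative interior of an $(n-4)$-simplex $\sigma$. By invariance of domain, $\sigma$ and $\pi(F)$ coincide near $x$.

Choose a lift $\tilde x\in F$. Each $n$-simplex containing $\sigma$ lifts to a geodesic simplex that has an $(n-4)$-face in $F$ through $\tilde x$. The unit normals to $F$ at $\tilde x$ that point into this lift form a spherical tetrahedron. The images of these tetrahedra triangulate $S^3/\langle\zeta\rangle$, and this triangulation is isomorphic to the link of $\sigma$.

Jaco, Rubinstein and Tillmann [JRT, Theorem 1] proved that, for even $m\ge4$, every triangulation of $L(m,1)$ has at least $m-3$ tetrahedra. Let $f_i$ be the number of $i$-simplices in the link. Its Euler characteristic is zero and $f_2=2f_3$. Hence
$$m-3\le f_3=f_1-f_0\le f_0^2/2.$$
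Thus $f_0\ge\sqrt{2m-6}\ge\sqrt m$. Every vertex of $\sigma$ is adjacent to all $f_0$ vertices of the link. ∎

## 7. Proof of Theorem C

The unit balls about the vertices of $T$ cover $\mathcal O$, so $T$ has at least $c\operatorname{Vol}(\mathcal O)$ vertices. By Theorem A, it has at most $C\operatorname{Vol}(\mathcal O)$ vertices and edges.

The constants in both embedding estimates used in [AB] depend on the maximal degree. By Theorem B, we cannot bound that degree. The following two lemmas avoid this dependence and complete the proof. In this section constants may depend on $N\ge3$.

**Lemma 7.** *Let $T$ be a geodesic triangulation of a closed hyperbolic $n$-orbifold $\mathcal O$ by simplices of diameter at most 1, and put $h=h(\mathcal O)$. Then*
$$V_{1,N}(T^1)\ge c\left(\frac h{1+h}\operatorname{Vol}(\mathcal O)\right)^{\frac N{N-1}}.$$

*Proof.* Take an embedding of thickness at least 1, and let $U$ be the open 1-neighborhood of its image. Put $W=\operatorname{Vol}(U)^{(N-1)/N}$. We use Falconer's slicing inequality [Fa], in the form used in [GG] and [AB, §2]: after a rotation, every hyperplane $\{x_N=t\}$ meets $U$ in $(N-1)$-volume at most $CW$.

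Choose one vertex of each $n$-simplex. Let $t$ be a median of the $x_N$-coordinates of the chosen vertices, weighted by the volumes of the simplices. Let $A_-$ be the union of the closed $n$-simplices all of whose vertices have $x_N<t$. Define $A_+$ in the same way with $x_N>t$. These are disjoint closed sets, each of volume at most $\frac12\operatorname{Vol}(\mathcal O)$.

Among the edges whose images meet $H=\{x_N=t\}$, choose a maximal family of pairwise disjoint edges. Let $Y$ be the set of their endpoints. The chosen edges give disjoint open unit discs in $H\cap U$, so $|Y|\le CW$. By maximality, every edge whose image meets $H$ has an endpoint in $Y$. Hence every $n$-simplex not contained in $A_-$ or $A_+$ has a vertex in $Y$.

Let $B\subset\mathcal O$ be the union of the closed balls of radius 2 about the points of $Y$. The open set $\Omega=\mathcal O\setminus(A_+\cup B)$ lies in $A_-$. Its closure therefore misses $A_+$, so $\partial\Omega\subset\partial B$. Each of the balls has volume and boundary area at most $C$. It follows that
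$$\tfrac12\operatorname{Vol}(\mathcal O)-C|Y|\le\operatorname{Vol}(\Omega)\le\tfrac12\operatorname{Vol}(\mathcal O),\qquad\operatorname{Area}(\partial\Omega)\le C|Y|.$$
By the definition of $h$,
$$h\left(\tfrac12\operatorname{Vol}(\mathcal O)-C|Y|\right)\le C|Y|.$$
Thus $\frac h{1+h}\operatorname{Vol}(\mathcal O)\le C|Y|\le CW$. ∎

**Lemma 8.** *A finite graph $G$ with $M$ edges and no isolated vertices satisfies $V_{1,N}(G)\le CM^{N/(N-1)}$.*

*Proof.* Replace each vertex $v$ by a path $P_v$ with $\deg v$ vertices, and attach one of the original edges at $v$ to each vertex of $P_v$. The resulting graph $G'$ has $2M$ vertices and degrees at most 3. By the Kolmogorov–Barzdin theorem [KB], in the form stated in [AB, §1], it has an embedding of thickness at least 1 whose 1-neighborhood has volume at most $CM^{N/(N-1)}$. Dilate this embedding by 2.

Map each vertex $v$ of $G$ to a vertex of $P_v$. Map each edge $uv$ along $P_u$, the corresponding edge of $G'$, and $P_v$. Disjoint closed cells of $G$ go into disjoint subgraphs of $G'$, so their images are at distance at least 4.

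Since $N\ge3$, a perturbation of size less than 1 turns this map into a piecewise linear embedding. The embedding has thickness at least 1. Its 1-neighborhood lies in the 2-neighborhood of the dilated image of $G'$, which has volume at most $2^NCM^{N/(N-1)}$. ∎
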